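\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\inqal}{\textsf{InqAL}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Toa}{\Rrightarrow_a}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\Lori}{\mathop{\scalebox{1.5}{$\lori$}}\nolimits}
\newcommand{\ibox}{\mathord{\boxplus}}
\newcommand{\idia}{\mathord{\rotatebox[origin=c]{45}{$\boxtimes$}}}

\title{A Short Completeness Proof for Inquisitive Action Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

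\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ciardelli's completeness theorem for inquisitive action logic, \inqal, including the finite model property and decidability. The countermodel is built from the subformulas of the formula to be refuted. Its neighborhoods are found by choosing a minimal counterexample, and the conditions that make it a concurrent game are read off directly from the axioms. The model has at most exponentially many worlds. We also show that the axiomatization is strongly complete, a question that had been left open.
\end{abstract}

\section{Introduction}

Modal logics of agency, such as coalition logic \cite{Pauly}, describe what agents are able to bring about. Inquisitive action logic, introduced by Ciardelli \cite{InqAL}, also describes which questions their actions settle. Suppose Ann picks the day of a meeting while Ben picks the room, and let $p$ say that the meeting is on Monday. Ann can force $p$. Moreover, whichever day she picks, her choice settles whether $p$. In \inqal, these two facts are written $\idia_a p$ and $\ibox_a(p\lori\neg p)$.

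The main theorem of \cite{InqAL} is a complete axiomatization of \inqal\ over concurrent game models, which comes with the finite model property and decidability. Its proof uses canonical models stratified by modal depth. Their finiteness is derived from two results on inquisitive neighborhood logic \cite{InqNL}: its completeness, and the finiteness of its depth-bounded fragments up to equivalence. Neighborhoods are constructed by proving a cut property, partitioning the language, and resolving an infinite set of formulas. Two further syntactic arguments show that the model comes from a game.

In this paper, we prove the same theorem, for the same axiom system, without these steps. We work with the formulas generated by connectives from the subformulas of one unprovable formula. This has two benefits. First, everything is evaluated on a finite set of worlds, so we can find a neighborhood by taking a counterexample that is supported by as few states as possible (Lemma~\ref{lem:existence}). Second, every set of worlds is definable, so each frame condition follows by instantiating the corresponding axiom (Lemma~\ref{lem:frame}). The only outside ingredients are elementary intuitionistic and classical propositional logic, including Lindenbaum's lemma.

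Several ideas come from earlier work. The normal form in Lemma~\ref{lem:nf} is standard in inquisitive logic \cite{Book}. Our canonical neighborhoods are defined essentially as in \cite{InqNL,InqAL}. Building a finite model from subformula types, one modal step at a time, goes back to Lewis \cite{Lewis} and was developed in general form by Schr\"oder \cite{Schroeder}; filtrations for an inquisitive modal logic appear in \cite{MP}. The minimal counterexample is suggested by Birkhoff's description of finite distributive lattices through their join-irreducible elements \cite{Birkhoff}. Finally, van Benthem, Bezhanishvili and Enqvist \cite{BBE} proved the two-player case of the representation theorem below, and used depth-bounded normal forms to axiomatize a related two-player logic. Representation results that include coalitions are given in \cite{CJA1,CJA2}.

In \S2 we pass from neighborhoods to games, and in \S3 we recall the logic. The completeness proof occupies \S4. In \S5 we derive strong completeness, and \S6 concludes.

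\section{Actual effectivity functions}

Throughout, $\A=\{a_1,\dots,a_k\}$ is a set of $k\ge2$ agents, as in \cite{InqAL}.

\begin{definition}
A \emph{concurrent game structure} (CGS) consists of a set $W\neq\emptyset$ of worlds, a non-empty set $\act(a,w)$ of actions for each $a\in\A$ and $w\in W$, and a world $\out(w,\tau)$ for each $w\in W$ and each \emph{profile} $\tau\in\prod_{a\in\A}\act(a,w)$. The \emph{outcome set} of an action $x\in\act(a,w)$ is
\[O_a(w,x)=\{\out(w,\tau)\mid \tau\text{ a profile at }w\text{ with }\tau(a)=x\}.\]
\end{definition}

\noindent
A \emph{neighborhood frame} is a set $W\ne\emptyset$ with maps $\Sigma_a:W\to\wp\wp(W)$ for $a\in\A$. A CGS \emph{induces} the frame given by its \emph{actual effectivity functions}, $\Sigma_a(w)=\{O_a(w,x)\mid x\in\act(a,w)\}$. We call a frame \emph{admissible} if, for all worlds $w$ and agents $a,b$:
\begin{itemize}
\item[(a)] $\Sigma_a(w)\neq\emptyset$;
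\item[(b)] $\bigcup\Sigma_a(w)=\bigcup\Sigma_b(w)$;
\item[(c)] $s_1\cap\dots\cap s_k\neq\emptyset$ whenever $s_i\in\Sigma_{a_i}(w)$ for all $i\le k$.
\end{itemize}
By (a) and (c), all neighborhoods in an admissible frame are non-empty.

The next theorem is from \cite{InqAL}, and so is the idea of letting the agents combine elements of a group. We only streamline the outcome function.

\begin{theorem}\label{thm:rep}
A frame is induced by a CGS if and only if it is admissible. A finite admissible frame is induced by a finite CGS.
\end{theorem}

\begin{proof}
In an induced frame, (a) holds since every agent has an action, (b) holds since both sides are the set of all outcomes at $w$, and (c) holds since the outcome of a profile lies in the outcome set of each of its components.

Conversely, take an admissible frame. The abelian group $G=(\mathbb Z/2\mathbb Z)^W$ is at least as large as $W$, so we can fix a surjection $f_t:G\to t$ for each non-empty $t\subseteq W$. Put
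\[\act(a,w)=\Sigma_a(w)\times G,\qquad
\out\bigl(w,((s_1,g_1),\dots,(s_k,g_k))\bigr)=f_{s_1\cap\dots\cap s_k}(g_1+\dots+g_k).\]
By (a) and (c) this is a CGS, and it is finite if $W$ is. It suffices to show that $O_{a_i}(w,(s_i,g_i))=s_i$. The inclusion $\subseteq$ holds by definition. Given $u\in s_i$, use (b) to choose $s_j\in\Sigma_{a_j}(w)$ containing $u$ for each $j\neq i$. Then $u=f_{s_1\cap\dots\cap s_k}(g)$ for some $g\in G$. As $k\ge2$, we can choose the $g_j$ for $j\ne i$ so that $g_1+\dots+g_k=g$, and the resulting profile has outcome $u$.
\end{proof}

\section{Inquisitive action logic}

\noindent\textbf{Syntax.} Formulas are generated from atoms $p$ by the grammar
\[\phi::=p\mid\bot\mid\phi\land\phi\mid\phi\to\phi\mid\phi\lori\phi\mid\phi\Toa\phi\qquad(a\in\A).\]
We call atoms and modal formulas $\phi\Toa\psi$ \emph{basic}. A \emph{declarative} is a formula built from basic formulas and $\bot$ using only $\land$ and $\to$. The letters $\alpha,\beta$ always denote declaratives. We write $\neg\phi$ for $\phi\to\bot$, $\top$ for $\neg\bot$, and $\phi\lor\psi$ for $\neg(\neg\phi\land\neg\psi)$; the connective $\leftrightarrow$ is defined as usual. The unary modalities are
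\[\ibox_a\phi:=\top\Toa\phi,\qquad\idia_a\phi:=\neg(\phi\Toa\bot).\]
For a set $X$ of basic formulas, $\L_X$ is the closure of $X\cup\{\bot\}$ under $\land$, $\to$ and $\lori$.

\medskip\noindent\textbf{Semantics.} A \emph{neighborhood model} $M$ is a frame with a set $V(p)\subseteq W$ for each atom $p$. Formulas are \emph{supported} by \emph{states} $s\subseteq W$ according to these clauses:
\begin{itemize}
\item $M,s\models p$ iff $s\subseteq V(p)$;
\item $M,s\models\bot$ iff $s=\emptyset$;
\item $M,s\models\phi\land\psi$ iff $M,s\models\phi$ and $M,s\models\psi$;
\item $M,s\models\phi\lori\psi$ iff $M,s\models\phi$ or $M,s\models\psi$;
\item $M,s\models\phi\to\psi$ iff every $t\subseteq s$ that supports $\phi$ supports $\psi$;
\item $M,s\models\phi\Toa\psi$ iff for all $w\in s$, every $t\in\Sigma_a(w)$ that supports $\phi$ supports $\psi$.
\end{itemize}
A \emph{concurrent game model} is a CGS with a valuation $V$, and formulas are interpreted in it through the induced frame. A formula is \emph{valid}, written $\models\phi$, if all states of all concurrent game models support it.

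\medskip\noindent\textbf{Propositional models.} It will be convenient to treat modal formulas as atoms. A \emph{propositional model} is a set $W$ with a subset $v(\pi)\subseteq W$ for every basic formula $\pi$. Its support relation $\Vdash$ is given by the above clauses for $\bot,\land,\lori,\to$, together with
\[s\Vdash\pi\iff s\subseteq v(\pi).\]
Support in a neighborhood model is a special case, since its clauses for basic formulas have this form. Write $|\alpha|=\{w\in W\mid\{w\}\Vdash\alpha\}$. Routine inductions give two facts about any propositional model.
\begin{itemize}
\item \emph{Persistence.} If $s\Vdash\phi$ and $t\subseteq s$, then $t\Vdash\phi$. Also, $\emptyset\Vdash\phi$ for all $\phi$.
\item \emph{Truth-conditionality.} For a declarative $\alpha$, we have $s\Vdash\alpha$ iff $s\subseteq|\alpha|$, and $|\alpha|$ is computed from $v$ by the classical truth tables.
\end{itemize}

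\section{Axiomatization and decidability}

We use the proof system of \cite{InqAL}. Its \emph{propositional axioms} are all instances of the axioms of intuitionistic logic, with $\lori$ as disjunction, and of:
\begin{itemize}
\item $\neg\neg\alpha\to\alpha$ \hfill(Double negation)
\item $(\alpha\to(\phi\lori\psi))\to((\alpha\to\phi)\lori(\alpha\to\psi))$ \hfill(Split)
\end{itemize}
Its \emph{modal axioms} are the following, where $b_1,\dots,b_{n+1}$ are distinct agents:
\begin{itemize}
\item $(\phi\Toa\psi)\land(\psi\Toa\chi)\to(\phi\Toa\chi)$ \hfill(Transitivity)
\item $(\phi\Toa\psi)\land(\phi\Toa\chi)\to(\phi\Toa(\psi\land\chi))$ \hfill(Right conjunction)
\item $(\phi\Toa\chi)\land(\psi\Toa\chi)\to((\phi\lori\psi)\Toa\chi)$ \hfill(Left disjunction)
\item $\idia_a\top$ \hfill(Existence of actions)
\item $\ibox_a\alpha\leftrightarrow\ibox_b\alpha$ \hfill(Uniform range)
\item $\idia_{b_1}\phi_1\land\dots\land\idia_{b_n}\phi_n\to\neg\idia_{b_{n+1}}\neg(\phi_1\land\dots\land\phi_n)$ \hfill(Independence)
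\end{itemize}
The rules are modus ponens and \emph{necessitation}, which leads from $\phi\to\psi$ to $\phi\Toa\psi$. We write $\vdash\phi$ for derivability. Note that all modal axioms are declaratives.

\begin{theorem}[Soundness and completeness \cite{InqAL}]\label{thm:main}
A formula is valid if and only if it is derivable.
\end{theorem}

\begin{proof}[Proof of soundness]
The propositional axioms are supported by all states of any propositional model, and modus ponens preserves this property. For the intuitionistic axioms, this is because the non-empty states, ordered by $\supseteq$, form a Kripke model. Double negation follows from truth-conditionality. For Split, note that $s\Vdash\alpha\to\phi$ iff $s\cap|\alpha|\Vdash\phi$.

Necessitation and the first three modal axioms are immediate from the clause for $\Toa$. The other three need only be checked at a single world $w$ of an admissible frame. There, $\idia_a\phi$ says that some $s\in\Sigma_a(w)$ supports $\phi$, and $\ibox_a\alpha$ says that $\bigcup\Sigma_a(w)\subseteq|\alpha|$. So (a) gives Existence of actions and (b) gives Uniform range. If Independence failed at $w$, there would be $s_i\in\Sigma_{b_i}(w)$, for $i\le n+1$, with $s_i$ supporting $\phi_i$ for $i\le n$ and $s_{n+1}$ supporting $\neg(\phi_1\land\dots\land\phi_n)$. By (a) and (c), these sets share a world $u$. By persistence, $\{u\}$ would then support $\bot$, which is impossible.
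\end{proof}

\noindent
We turn to completeness. Write $\phi\equiv\psi$ if $\phi\leftrightarrow\psi$ follows from the propositional axioms by modus ponens. As we just saw, $\phi$ and $\psi$ are then supported by the same states in every propositional model.

\begin{lemma}[Normal form]\label{lem:nf}
For each $\phi\in\L_X$ there are declaratives $\alpha_1,\dots,\alpha_n\in\L_X$, with $n\ge1$, such that $\phi\equiv\alpha_1\lori\dots\lori\alpha_n$.
\end{lemma}

\begin{proof}
We use induction on the construction of $\phi$ from $X\cup\{\bot\}$. The base case and the case of $\lori$ are trivial. If $\phi\equiv\Lori_i\alpha_i$ and $\psi\equiv\Lori_j\beta_j$, then $\phi\land\psi\equiv\Lori_{i,j}(\alpha_i\land\beta_j)$ and
\[\textstyle\phi\to\psi\;\equiv\;\bigwedge_i(\alpha_i\to\Lori_j\beta_j)\;\equiv\;\bigwedge_i\Lori_j(\alpha_i\to\beta_j)\;\equiv\;\Lori_f\bigwedge_i(\alpha_i\to\beta_{f(i)}),\]
where $f$ ranges over maps between the two index sets. The middle step uses Split, and everything else is intuitionistic.
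\end{proof}

\medskip\noindent\textbf{The worlds.} By Double negation, declaratives obey classical propositional logic. Call a maximal consistent set of declaratives a \emph{theory}. As usual, membership in a theory respects the truth tables for $\bot,\land,\to$, and by Lindenbaum's lemma a declarative is derivable iff it belongs to every theory.

Fix a formula $\phi_0$ with $\not\vdash\phi_0$. Let $X$ be the set of its basic subformulas and let $\L=\L_X$. Then $\L$ contains $\phi_0$ and is closed under subformulas. Group the theories according to their intersection with $X$, and let $W$ contain exactly one theory from each group. Since $\not\vdash\bot$, we have $1\le|W|\le2^{|X|}$.

From now on, $\Vdash$ refers to the propositional model on $W$ with $v(\pi)=\{w\in W\mid\pi\in w\}$. By truth-conditionality, $|\alpha|=\{w\in W\mid\alpha\in w\}$ for every declarative $\alpha$. Distinct worlds differ on $X$, so each $s\subseteq W$ is equal to $|\delta_s|$ for the declarative
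\[\delta_s:=\bigvee_{w\in s}\Bigl(\bigwedge_{\pi\in X\cap w}\pi\;\land\bigwedge_{\pi\in X\setminus w}\neg\pi\Bigr)\in\L.\]
Here an empty disjunction is $\bot$ and an empty conjunction is $\top$. Thus $t\Vdash\delta_s$ iff $t\subseteq s$.

\begin{lemma}[Derivability Lemma]\label{lem:der}
If $\phi\in\L$ and $W\Vdash\phi$, then $\vdash\phi$.
\end{lemma}

\begin{proof}
Let $\phi\equiv\alpha_1\lori\dots\lori\alpha_n$ as in Lemma~\ref{lem:nf}. Then $W\Vdash\alpha_i$ for some $i$, so $\alpha_i$ belongs to every theory in $W$. As $\alpha_i$ is a Boolean combination of members of $X$, and every theory agrees on $X$ with one in $W$, it belongs to every theory. Hence $\vdash\alpha_i$, and so $\vdash\phi$.
\end{proof}

\medskip\noindent\textbf{The neighborhoods.} We take as neighborhoods all states that respect the conditionals in a world.

\begin{definition}
Let $\Sigma_a(w)$ be the set of non-empty $s\subseteq W$ such that, for all $\theta,\theta'\in\L$, if $(\theta\Toa\theta')\in w$ and $s\Vdash\theta$, then $s\Vdash\theta'$. Let $M$ be the neighborhood model on $W$ with these maps and with $V(p)=v(p)$.
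\end{definition}

\noindent
The next lemma is the core of the proof. It covers all $\phi,\psi\in\L$, whether or not $\phi\Toa\psi$ is a subformula of $\phi_0$.

\begin{lemma}[Existence Lemma]\label{lem:existence}
For all $\phi,\psi\in\L$, $w\in W$ and $a\in\A$:
\[(\phi\Toa\psi)\in w\iff\text{for all }s\in\Sigma_a(w),\ s\Vdash\phi\text{ implies }s\Vdash\psi.\]
\end{lemma}

\begin{proof}
The direction $\Rightarrow$ holds by definition. For the converse we compare two relations on $\L$. Write $\eta\le\theta$ if every state supporting $\eta$ supports $\theta$, that is, if $W\Vdash\eta\to\theta$. Write $\eta\preceq\theta$ if $(\eta\Toa\theta)\in w$. By Lemma~\ref{lem:der} and necessitation,
\begin{equation}\label{eq:incl}
\eta\le\theta\quad\text{implies}\quad\eta\preceq\theta.
\end{equation}
Since $w$ contains the modal axioms, $\preceq$ obeys Transitivity, Right conjunction and Left disjunction.

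Suppose $\phi\not\preceq\psi$. Call $\eta\in\L$ a \emph{counterexample} if $\eta\le\phi$ and $\eta\not\preceq\psi$. Then $\phi$ is a counterexample. Choose a counterexample $\eta$ that is supported by as few states as possible.

We may assume that $\eta$ is a declarative. Indeed, let $\eta\equiv\alpha_1\lori\dots\lori\alpha_n$ as in Lemma~\ref{lem:nf}. If $\alpha_i\preceq\psi$ for all $i$, then \eqref{eq:incl} and Left disjunction give $\eta\preceq\alpha_1\lori\dots\lori\alpha_n\preceq\psi$, a contradiction. So some $\alpha_i\le\eta$ is a counterexample, and we can use it in place of $\eta$.

Let $s=|\eta|$. The states supporting $\eta$ are the subsets of $s$, so by persistence $s\Vdash\theta$ iff $\eta\le\theta$. Hence $s\Vdash\phi$, while $s\not\Vdash\psi$ by \eqref{eq:incl}. In particular, $s\neq\emptyset$.

It remains to show that $s\in\Sigma_a(w)$. Suppose $\theta\preceq\theta'$ and $s\Vdash\theta$. By \eqref{eq:incl} we have $\eta\preceq\eta$ and $\eta\preceq\theta\preceq\theta'$, so $\eta\preceq\eta\land\theta'$ by Right conjunction. Since $\eta\not\preceq\psi$, Transitivity gives $\eta\land\theta'\not\preceq\psi$. Thus $\eta\land\theta'$ is a counterexample too. By minimality, it is supported by all states that support $\eta$, and so $s\Vdash\theta'$.
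\end{proof}

\begin{lemma}[Support Lemma]\label{lem:support}
For all $\phi\in\L$ and $s\subseteq W$, we have $M,s\models\phi$ iff $s\Vdash\phi$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. The clauses for atoms and connectives are the same on both sides. For $\phi=(\psi\Toa\chi)$, the induction hypothesis and Lemma~\ref{lem:existence} show that $M,s\models\phi$ iff $\phi\in w$ for all $w\in s$. This is what $s\Vdash\phi$ means.
\end{proof}

\begin{lemma}[Admissibility Lemma]\label{lem:frame}
The frame of $M$ is admissible.
\end{lemma}

\begin{proof}
Fix $w\in W$. By Lemma~\ref{lem:existence}, for $\phi\in\L$ we have $\ibox_a\phi\in w$ iff $s\Vdash\phi$ for all $s\in\Sigma_a(w)$, and $\idia_a\phi\in w$ iff $s\Vdash\phi$ for some $s\in\Sigma_a(w)$.

(a) Since $\idia_a\top\in w$, we have $\Sigma_a(w)\neq\emptyset$.

(b) Let $r=\bigcup\Sigma_a(w)$. Then $\ibox_a\delta_r\in w$, so $\ibox_b\delta_r\in w$ by Uniform range, and therefore $\bigcup\Sigma_b(w)\subseteq r$. The other inclusion is symmetric.

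(c) Let $s_i\in\Sigma_{a_i}(w)$ for $i\le k$, and put $\beta=\delta_{s_1}\land\dots\land\delta_{s_{k-1}}$. We have $\idia_{a_i}\delta_{s_i}\in w$ for $i<k$, so $\idia_{a_k}\neg\beta\notin w$ by Independence. Hence $s_k\not\Vdash\neg\beta$, which means that $s_k$ meets $|\beta|=s_1\cap\dots\cap s_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, completeness]
Since $\not\vdash\phi_0$, Lemma~\ref{lem:der} gives $W\not\Vdash\phi_0$, and Lemma~\ref{lem:support} gives $M,W\not\models\phi_0$. By Lemma~\ref{lem:frame} and Theorem~\ref{thm:rep}, $M$ is induced by a finite concurrent game model. So $\phi_0$ is not valid.\footnote{For a single agent, \cite{InqAL} replaces the last two axioms by $\ibox_a(\alpha\lori\neg\alpha)$ and leaves completeness as an exercise. Our proof covers this case too. Taking $\alpha=\delta_{\{u\}}$ shows that a neighborhood containing $u$ equals $\{u\}$, so the neighborhoods themselves can serve as actions.}
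\end{proof}

\begin{corollary}[Finite model property]\label{cor:fmp}
An invalid formula with $m$ basic subformulas is refuted in a finite concurrent game model with at most $2^m$ worlds.
\end{corollary}

\begin{proof}
By soundness the formula is not derivable, so the above construction applies.
\end{proof}

\begin{corollary}[Decidability]
Validity in \inqal\ is decidable.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rep} and Corollary~\ref{cor:fmp}, it suffices to evaluate the formula in the admissible neighborhood models with at most $2^m$ worlds. Up to isomorphism, and ignoring atoms that do not occur in the formula, there are finitely many, and they can be listed effectively.
\end{proof}

\section{Strong completeness}

The proof of the main theorem is now complete. We add an answer to a question raised in \cite{InqAL}, using a first-order translation in the manner of Mei\ss ner and Otto \cite{MO}. Write $\Phi\models\psi$ if, in every concurrent game model, every state supporting all members of $\Phi$ supports $\psi$. Write $\Phi\vdash\psi$ if $\vdash\bigwedge\Phi_0\to\psi$ for some finite $\Phi_0\subseteq\Phi$.

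\begin{corollary}[Strong completeness]
$\Phi\models\psi$ if and only if $\Phi\vdash\psi$.
\end{corollary}

\begin{proof}
View a concurrent game model with a distinguished state as a first-order structure with two sorts, worlds and actions. It has unary predicates for the state and the atoms, a binary relation $x\in\act(a,w)$ for each agent, and a $(k+1)$-ary function $\out$, extended arbitrarily to tuples that are not profiles. The structures that arise are exactly those in which each agent has an action at each world. This is a first-order condition.

We claim that for every $\phi$, and every first-order formula defining a state, possibly with parameters, there is a first-order formula saying that this state supports $\phi$. We use induction on the modal depth of $\phi$. By Lemma~\ref{lem:nf} and truth-conditionality, it suffices to express $w\in|\pi|$ for each basic subformula $\pi$ of $\phi$. This is trivial for atoms. For $\pi=(\eta\Toa\theta)$, it says that for all $x\in\act(a,w)$, if $O_a(w,x)$ supports $\eta$ then it supports $\theta$. Since $O_a(w,x)$ is definable from $w$ and $x$, the induction hypothesis applies.

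So $\Phi\models\psi$ is a first-order entailment. By compactness, it holds iff $\Phi_0\models\psi$ for some finite $\Phi_0\subseteq\Phi$. The latter means that $\bigwedge\Phi_0\to\psi$ is valid, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions and future work}

We have reduced the completeness of \inqal\ to one minimality argument on a finite set of worlds. The Existence and Support Lemmas make no use of the three axioms about actions, and they hold in any extension of the basic system by further axioms. The same construction should therefore help with other frame conditions that concern the neighborhoods of one world at a time. A natural test is the extension of \inqal\ to coalitions, where the main obstacle remains a suitable analogue of Theorem~\ref{thm:rep} (see \cite{CJA2}).

\end{document}
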